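\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Ex}{Example}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\dd}{\mathrm d}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathsf p}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\diag}{\operatorname{diag}}

\title{The Haantjes theorem for operators\\ with arbitrary Segre characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the Haantjes diagonalisation theorem, and its recent $\gl$-regular counterpart due to Bolsinov, Konyaev and Matveev, to operator fields of arbitrary Jordan type near algebraically generic points. Two explicit first-order conditions are necessary and sufficient for every Jordan basis to extend to coordinates in which the operator is block Toeplitz. We describe all operators satisfying them in terms of free functions. Such an operator is a polynomial in a constant operator of the same type if and only if one more tensor, of second order, vanishes. We determine exactly for which Segre characteristics this tensor can be non-zero, and for which the Haantjes torsion alone suffices.
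\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Definitions and main results}

Let $L$ be an \emph{operator}, that is, a smooth $(1,1)$-tensor field on a manifold $\mathsf M$. Its \emph{Nijenhuis} and \emph{Haantjes torsions} are
\begin{align*}
\mathcal N_L(\xi,\eta)&=[L\xi,L\eta]-L[L\xi,\eta]-L[\xi,L\eta]+L^2[\xi,\eta],\\
\mathcal H_L(\xi,\eta)&=\mathcal N_L(L\xi,L\eta)-L\mathcal N_L(L\xi,\eta)-L\mathcal N_L(\xi,L\eta)+L^2\mathcal N_L(\xi,\eta),
\end{align*}
and $L$ is called Nijenhuis, respectively Haantjes, if the corresponding torsion is zero.

We work locally, near algebraically generic points. Thus \emph{the Segre characteristic of $L$ is assumed constant throughout}, while the eigenvalues may vary and may be complex. The \emph{type} of an eigenvalue is the list $m_1\ge\dots\ge m_k$ of the sizes of its Jordan blocks, and we put $m_a=0$ for $a>k$. The operator is \emph{$\gl$-regular} if $k=1$ for all eigenvalues. The polynomials in $L$ form a bundle of commutative algebras $\mathcal A_L\subset\operatorname{End}T\mathsf M$.

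Let $J_r$ be the nilpotent Jordan block given in coordinates $u_0,\dots,u_{r-1}$ by $J_r^*\dd u_j=\dd u_{j-1}$, $J_r^*\dd u_0=0$. A \emph{Toeplitz block} is a polynomial in $J_r$ with smooth functional coefficients. For non-real eigenvalues, the coordinates $u_j$ and the coefficients are complex valued. \emph{Toeplitz coordinates} for $L$ are coordinates in which $L$ is block diagonal, with one Toeplitz block for each Jordan block. We call $L$ \emph{flat} if locally
\[
L=f_0(x)\Id+f_1(x)M+f_2(x)M^2+\dots,
\]
where $M$ has the same Segre characteristic as $L$ (equivalently, $\mathcal A_M=\mathcal A_L$) and is constant in some coordinates. A flat operator has Toeplitz coordinates.

A Haantjes operator is flat if it is pointwise diagonalisable \cite{Haantjes} or $\gl$-regular \cite{BKM}. To treat all Segre characteristics, we call $L$ \emph{strongly Haantjes} if
\begin{itemize}
\item[(N)] $\mathcal N_L(\xi,\eta)=\Theta(\xi)\eta-\Theta(\eta)\xi$ for some $1$-form $\Theta$ with values in $\mathcal A_L$;
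\item[(K)] $\Ker(L-\lambda\Id)^r\subset T^{\C}\mathsf M$ is involutive for each eigenvalue $\lambda$ and each $r$.
\end{itemize}
We abbreviate the right hand side of (N) to $\Theta\wedge\Id$. Both conditions are linear equations on the first derivatives of $L$ at each point. The map $\Theta\mapsto\Theta\wedge\Id$ has constant rank, so $\Theta$ can be chosen smooth as soon as it exists pointwise. Flat operators are strongly Haantjes, and strongly Haantjes operators are Haantjes (Lemma \ref{lem:poly}).

\begin{maintheorem}\label{thm:A}
For an operator $L$ with any Segre characteristic, the following are equivalent.
\begin{enumerate}
\item[\rm(1)] $L$ is strongly Haantjes.
\item[\rm(2)] For each point $\pp$, every Jordan basis of $L(\pp)$ is the coordinate basis at $\pp$ of some Toeplitz coordinates.
\item[\rm(3)] Locally there is a symmetric connection $\nabla$ with $\nabla_\xi L\in\mathcal A_L$ for all $\xi$.
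\end{enumerate}
\end{maintheorem}

All such operators can be written down. Fix a type $(m_1,\dots,m_k)$ and $\K=\R$ or $\C$. Take $\K$-valued coordinates $u^a_j$, $1\le a\le k$, $0\le j<m_a$, and put $y_a(t)=\sum_j u^a_jt^j$. If $m_2\ge2$, let $F_1,\dots,F_{m_2-1}$ be functions of the variables $y_1,y_1',y_2,y_2',y_3,\dots,y_k$, smooth for $\K=\R$ and holomorphic for $\K=\C$. They are arbitrary, except that $F_1\ne0$ and
\begin{equation}\label{eq:adm}
\frac{\partial F_j}{\partial y_2'}=0\ \text{ for } j<m_3,\qquad
\frac{\partial F_j}{\partial y_a}=0\ \text{ for } j<m_2-m_a .
\end{equation}
Define $s=s_1(u)t+\dots+s_{m_2-1}(u)t^{m_2-1}$ by
\begin{equation}\label{eq:s}
s\equiv\sum_j t^jF_j\bigl(y_1(t),y_1'(t),y_2(s),y_2'(s),y_3(s),\dots,y_k(s)\bigr)\pmod{t^{m_2}}.
\end{equation}
Taylor expansion in $t$ expresses $s_j$ through $s_1,\dots,s_{j-1}$, so \eqref{eq:s} is an explicit recursion. If $m_2\le1$, put $s=t$. Our model is the nilpotent operator
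\[
N_F=\diag\bigl(s(J_{m_1}),J_{m_2},\dots,J_{m_k}\bigr).
\]

\begin{maintheorem}\label{thm:B}
An operator $L$ is strongly Haantjes if and only if locally $L=p(M)$, where $p$ is a polynomial with functional coefficients, $M$ has the same Segre characteristic as $L$, and in suitable coordinates $M$ is a direct sum of operators $c\,\Id+N_F$ with distinct constants $c$. There is one summand for each real eigenvalue $(\K=\R)$ and one for each pair of non-real eigenvalues $(\K=\C$, $\operatorname{Im}c>0)$. Each summand depends only on its own coordinates.
\end{maintheorem}

The models $N_F$ need not be flat. To define the obstruction, let $N$ be a nilpotent strongly Haantjes operator, real or holomorphic, and write polynomials in $N$ as polynomials in $t$. We will show that (N) holds with $\Theta=N^*\theta-t\theta$ for some $1$-form $\theta=\theta_1t+\dots+\theta_{m_1-1}t^{m_1-1}$. This form is unique up to sections of a bundle $\mathcal S$, given by \eqref{eq:S} below. The \emph{curvature} of $N$ is
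\begin{equation}\label{eq:W}
\mathcal W_N=\dd\theta+\theta\wedge\partial_t\theta\quad\bmod\ \mathcal S\wedge T^*\mathsf M .
\end{equation}
For a general strongly Haantjes operator $L$, we write $\mathcal W_L=0$ if the nilpotent parts of all summands in Theorem \ref{thm:B} have zero curvature. This condition is independent of all choices, and one does not need to find the coordinates of Theorem \ref{thm:B} to evaluate \eqref{eq:W}.

\begin{maintheorem}\label{thm:C}
An operator $L$ is flat if and only if it is strongly Haantjes and $\mathcal W_L=0$.
\end{maintheorem}

\begin{Ex}
For the type $(2,2)$, the model is $N_F=\diag(F_1J_2,J_2)$, where $F_1$ is any non-vanishing function of all four coordinates. For $N=N_F/F_1$, formula \eqref{eq:b} below gives
\[
\mathcal W_N=t\,\frac{\partial^2\log|F_1|}{\partial u^1_1\,\partial u^2_1}\,\dd u^1_1\wedge\dd u^2_1 .
\]
Up to a factor, this is the Blaschke curvature \cite{BB} of the $3$-web formed on the leaves of $\Ker N$ by the $N$-images of $\partial_{u^1_0}$, $\partial_{u^2_0}$ and their sum. So $N_F$ is flat exactly when these webs are hexagonal.
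\end{Ex}

The last theorem says when each of our conditions is needed.

\begin{maintheorem}\label{thm:D}
Fix a Segre characteristic.
\begin{enumerate}
\item[\rm(i)] If each eigenvalue has $k=1$ or $m_1=1$, then all Haantjes operators are flat. Otherwise there is a Haantjes operator which has no Toeplitz coordinates near any point.
\item[\rm(ii)] All strongly Haantjes operators are flat if and only if the type of each eigenvalue satisfies one of the three conditions
\[
m_2\le1;\qquad m_1=m_2=m_3;\qquad k\ge3\ \text{ and }\ m_1-1=m_2=\dots=m_k .
\]
\end{enumerate}
\end{maintheorem}

\begin{Remark}
In normal coordinates at $\pp$ of the connection from Theorem \ref{thm:A}, the operator $L(\pp)+\sum x^i\partial_iL(\pp)$ is flat. So at every point a strongly Haantjes operator has the $1$-jet of a flat one. Outside the list in (ii), therefore, no condition on $L$ and its first derivatives can characterise flatness.
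\end{Remark}

\subsection{Motivation}

Schouten asked when the pointwise diagonal form of an operator can be realised in coordinates, and Nijenhuis \cite{Nijenhuis} and Haantjes \cite{Haantjes} answered this question. In the presence of Jordan blocks, the role of the diagonal form passes to the Toeplitz form. For a quasilinear system $u_t=L(u)u_x$, Toeplitz coordinates replace Riemann invariants, and the integrability theory of non-diagonalisable systems starts from them \cite{XF,LPG}.

The work closest to ours is that of Bolsinov, Konyaev and Matveev \cite{BKM}. They proved that a $\gl$-regular Haantjes operator is flat near algebraically generic points, which in their setting is equivalent to having Toeplitz coordinates. Arsie and Lorenzoni \cite{AL} then showed that integrable $\gl$-regular systems satisfy the Haantjes condition. Their proof also passes through a special algebraic form of the Nijenhuis torsion. For general Haantjes operators, the splitting results of \cite{TT,BKM} separate different eigenvalues, but not the Jordan blocks of one eigenvalue.

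A second classical line of work asks when $L$ itself is constant in some coordinates. For constant eigenvalues, the answer is $\mathcal N_L=0$ together with (K); see Kobayashi \cite{Kobayashi}, Lehmann-Lejeune \cite{LL}, Thompson \cite{Thompson} and Boubel \cite{Boubel}. We took condition (K) from there.

Theorems \ref{thm:A}--\ref{thm:D} bring these two lines together. In all the cases just recalled, the obstructions are of first order. We find that this fails for most Jordan types, and that the two normal forms of \cite{BKM} then cease to be equivalent. Flatness of $L$ is the flatness of a $G$-structure, where $G$ is the normaliser of the algebra generated by $L(\pp)$. The general theory \cite{Guillemin} attaches a sequence of structure tensors to such a problem. Theorem \ref{thm:C} shows that here two explicit steps suffice, in the smooth category.

We do not classify the Haantjes operators which violate (N) or (K). By Theorem \ref{thm:D}(i), they have no Toeplitz form in general, and for some types the Haantjes condition is empty: every operator with $L^2=0$ satisfies it. Note also that the word `every' in Theorem \ref{thm:A}(2) is essential, since one Toeplitz chart does not imply (N); see Lemma \ref{lem:Q}.

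\subsection{Scheme of the proof}

Section \ref{sec:prelim} introduces a calculus of differential forms with values in the algebra generated by a nilpotent operator. In Section \ref{sec:split}, following the approach to splitting in \cite{nij1,BKM}, we reduce all questions to the nilpotent case.

\begin{Theorem}\label{thm:split}
Assume that $L$ is strongly Haantjes, or that $L$ is Haantjes and each eigenvalue has $k=1$ or $m_1=1$. Near any point $\pp$, the manifold is a product of real manifolds $\mathsf M_\lambda$, indexed by the real eigenvalues, and complex manifolds $\mathsf M_\lambda$, indexed by the eigenvalues with $\operatorname{Im}\lambda>0$, in such a way that
\[
\mathcal A_L=\bigoplus_\lambda\K[N_\lambda].
\]
Here $N_\lambda$ is a nilpotent operator on $\mathsf M_\lambda$, holomorphic if $\K=\C$, and $N_\lambda(\pp)$ is the nilpotent part of the corresponding block of $L(\pp)$. The operator $L$ is strongly Haantjes, respectively flat, if and only if all $N_\lambda$ are.
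\end{Theorem}

A \emph{generator} of $\K[N]$ is an operator $a_1N+a_2N^2+\dots$ with functional coefficients and $a_1\ne0$. The main analytic step, carried out in Section \ref{sec:chain}, constructs the coordinates of one Jordan block independently of all the others.

\begin{Theorem}\label{thm:chain}
Let $N$ be a nilpotent strongly Haantjes operator, real or holomorphic. Let $\epsilon_0,\dots,\epsilon_{r-1}$ be non-zero covectors at $\pp$ with $N^*\epsilon_0=0$ and $N^*\epsilon_j=\epsilon_{j-1}$. Then near $\pp$ there are a generator $M$ with $M(\pp)=N(\pp)$ and functions $\phi_0,\dots,\phi_{r-1}$ such that
\[
\dd\phi_j(\pp)=\epsilon_j,\qquad M^*\dd\phi_0=0,\qquad M^*\dd\phi_j=\dd\phi_{j-1}.
\]
\end{Theorem}

This leads to Theorem \ref{thm:A}. The generator $M$ depends on the chain $\epsilon_j$, and flatness means that one generator serves for all chains. In Section \ref{sec:curv}, we show that $\mathcal W$ is the only obstruction to finding it, and we use the Bianchi identity to list the possible components of $\mathcal W$. The list shows that one generator always serves for all blocks but the first. In Section \ref{sec:normal}, we derive Theorems \ref{thm:B} and \ref{thm:D} from this.

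\section{Preliminaries: basic properties of strongly Haantjes operators}\label{sec:prelim}

For a bilinear operation $c$ on vector fields, put
\[
(Xc)(\xi,\eta)=c(L\xi,\eta),\qquad (Yc)(\xi,\eta)=c(\xi,L\eta),\qquad Zc=Lc .
\]
The maps $X,Y,Z$ commute, $\mathcal N_L=(X-Z)(Y-Z)[\cdot,\cdot]$ and $\mathcal H_L=(X-Z)(Y-Z)\mathcal N_L$. For a connection $\nabla$ with torsion $C$, substituting $[\xi,\eta]=\nabla_\xi\eta-\nabla_\eta\xi-C(\xi,\eta)$ gives
\begin{equation}\label{eq:conn}
\mathcal N_L=\Theta\wedge\Id-(X-Z)(Y-Z)C,\qquad\Theta(\xi)=\nabla_{L\xi}L-L\nabla_\xi L .
\end{equation}
This formalism and the formula for $\mathcal H_P$ below are due to Bogoyavlenskij \cite{Bog}.

\begin{Lemma}\label{lem:poly}
Let $P=p(L)$, where $p$ has real or complex functional coefficients, and let $D=\frac{p(X)-p(Z)}{X-Z}\cdot\frac{p(Y)-p(Z)}{Y-Z}$. Then
\[
\mathcal N_P=D\mathcal N_L+\Psi\wedge\Id,\qquad\mathcal H_P=D^2\mathcal H_L,
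\]
where the values of $\Psi$ are polynomials in $L$. If $L$ satisfies {\rm(N)}, then $\mathcal H_L=0$ and $\mathcal N_P=\Theta_P\wedge\Id$, where the values of $\Theta_P$ are polynomials in $L$.
\end{Lemma}

\begin{proof}
For constant coefficients, $\mathcal N_P=(p(X)-p(Z))(p(Y)-p(Z))[\cdot,\cdot]=D\mathcal N_L$. By \eqref{eq:conn}, the derivatives of the coefficients add a term $\Psi\wedge\Id$. If $\Theta(\xi)$ commutes with $L$, then $Y-Z$ annihilates $\Theta(\xi)\eta$ and $X-Z$ annihilates $\Theta(\eta)\xi$. This gives both claims about the Haantjes torsion. It also shows that $D$ preserves the class of tensors $\Theta\wedge\Id$ with $\Theta$ polynomial in $L$.
\end{proof}

The distributions in (K) are the kernels of the powers of the maximal ideals of $\mathcal A_L\otimes\C$. Hence both (N) and (K) depend only on $\mathcal A_L$.

In the rest of this section, $N$ is nilpotent of type $(m_1,\dots,m_k)$ and $m=m_1$. If $\K=\C$, all objects are holomorphic. We write $T$ for the tangent bundle and $K_r=\Ker N^r$. Setting $t=N$, we identify $\K[N]$ with $A=\K[t]/(t^m)$, and we put $\mm=tA$. A prime denotes $\partial_t$, and $\dd$ acts on the coefficients of the powers of $t$.

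At each point, the $A$-valued forms make up the exterior algebra of the free $A$-module $T^*\otimes A$. Let $\widehat\omega$ be the pull-back of a form $\omega$ under the endomorphism $N-t$ of $T\otimes A$. Thus $\widehat\theta=N^*\theta-t\theta$ for $1$-forms, and the hat respects wedge products.

We call a $1$-form $\iota$ \emph{linear modulo $t^r$} if $\widehat\iota\equiv0\pmod{t^r}$. Equivalently, $\iota(a\xi)\equiv a\,\iota(\xi)\pmod{t^r}$ for all $a\in A$. Such a form satisfies
\begin{equation}\label{eq:basic}
\iota\circ(\Theta\wedge\Id)\equiv\Theta\wedge\iota,\qquad
\iota\circ\mathcal N_N\equiv-\widehat{\dd\iota},\qquad
t\,\widehat{\iota'}\equiv t\,\iota\pmod{t^r}.
\end{equation}
The first relation is immediate, and the third is obtained by differentiating $\widehat\iota\equiv0$ in $t$. The second follows from the standard identity
\[
\alpha(\mathcal N_N(\xi,\eta))=-\dd\alpha(N\xi,N\eta)+\dd(N^*\alpha)(N\xi,\eta)+\dd(N^*\alpha)(\xi,N\eta)-\dd(N^{*2}\alpha)(\xi,\eta).
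\]

Choose a Jordan frame $N^jv_a$, $0\le j<m_a$, with dual frame $\epsilon^a_j$, and put $\iota_a=\sum_jt^j\epsilon^a_j$. The form $\iota_a$ is linear modulo $t^{m_a}$, and together these forms identify $T$ with $\bigoplus_aA/(t^{m_a})$. Their $t$-derivatives $\iota_a^{(i)}$, $0\le i<m_a$, form a basis of $T^*\otimes A$, because $\iota_a^{(i)}\equiv i!\,\epsilon^a_i\pmod t$. Moreover,
\begin{equation}\label{eq:diagonal}
\widehat{\iota_a}=-t^{m_a}\epsilon^a_{m_a-1},\qquad
\widehat{\iota_a^{(i)}}\equiv i!\,\epsilon^a_{i-1}\pmod t\quad(1\le i<m_a).
\end{equation}
So the hat sends this basis to another basis, except that the image of $\iota_a$ is multiplied by $t^{m_a}$. In particular, for $r\ge1$ the $\mm$-valued forms that are linear modulo $t^r$ make up the module
\begin{equation}\label{eq:E}
\mathcal E_r=\sum_a\mm^{\max(r-m_a,1)}\iota_a+T^*\otimes\mm^r .
\end{equation}

\begin{Lemma}\label{lem:theta}
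Let $N$ be strongly Haantjes. Then $\Theta$ in {\rm(N)} can be chosen $\mm$-valued. For each vector field $\xi$ in $K_l$, $l<m$, there is an $\mm$-valued function $e$ such that $\mathcal L_\xi N-e$ takes values in $K_l$. If $\Theta=\widehat\theta$ with $\theta$ being $\mm$-valued, one can take $e=\theta(\xi)$.
\end{Lemma}

\begin{proof}
Let $\Theta_0=\Theta|_{t=0}$. Apply $\sum_{i<l}X^iZ^{l-1-i}$ to (N) and evaluate on $\xi\in K_l$ and an arbitrary $\eta$. For any $l\ge1$ we get
\begin{equation}\label{eq:lie}
-N^l(\mathcal L_\xi N)\eta=b(\xi)\eta-l\,\Theta_0(\eta)N^{l-1}\xi,\qquad b(\xi)=\sum_{i<l}t^{l-1-i}\Theta(N^i\xi).
\end{equation}
Take $\xi=v_a$, $l=m_a$ and apply $\iota_a$. Then $b(v_a)\iota_a\equiv m_at^{m_a-1}\Theta_0\pmod{t^{m_a}}$, and wedging with $\iota_a$ gives $\Theta_0\wedge\epsilon^a_0=0$. If $k\ge2$, it follows that $\Theta_0=0$. If $k=1$, then $\iota_1\wedge\Id=0$, and we subtract $\Theta_0(v_1)\iota_1$ from $\Theta$.

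Now \eqref{eq:lie} reads $N^l\mathcal L_\xi N=-b(\xi)$. For $l<m$, the vector $(\mathcal L_\xi N)\eta=[\xi,N\eta]-N[\xi,\eta]$ lies in $K_{m-1}$, by (K). Hence $t^{m-1-l}b(\xi)=0$, so $b(\xi)=-t^le$ with $e\in\mm$. If $\Theta=\widehat\theta$, the sum defining $b(\xi)$ telescopes to $-t^l\theta(\xi)$.
\end{proof}

From now on, $\Theta$ is taken $\mm$-valued whenever the operator is nilpotent.

\section{Proof of Theorem \ref{thm:split}}\label{sec:split}

Let $\pi_\lambda$ be the projector onto the generalised eigenspace $E_\lambda\subset T^\C\mathsf M$. Put $S=\sum c_\lambda\pi_\lambda$, with distinct constants satisfying $c_{\bar\lambda}=\bar c_\lambda$. By Lemma \ref{lem:poly}, $\mathcal H_S=0$. The maps $X,Y,Z$ built from $S$ are semisimple, hence so is $(X-Z)(Y-Z)$, and therefore $\mathcal N_S=0$. By the Frobenius and Newlander--Nirenberg theorems, $S$ is constant in suitable coordinates (see \cite{nij1}). This gives the product decomposition, with $E_\lambda=T^{1,0}\mathsf M_\lambda$ for $\operatorname{Im}\lambda>0$.

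Fix $\lambda$, and put $N=(L-\lambda\Id)\pi_\lambda$ and $P=\pi_\lambda+N$. The operator $P$ is invertible on $E_\lambda$ and zero on every other $E_\mu$. For constant vector fields $\eta\in E_\lambda$ and $\xi\in E_\mu$, $\mu\ne\lambda$, we have
\[
\mathcal N_P(\xi,\eta)=-P(\partial_\xi N)\eta,\qquad\mathcal H_P(\xi,\eta)=P^2[\partial_\xi N,N]\eta .
\]
If (N) holds, then Lemma \ref{lem:poly} and the first formula give $-P\,\partial_\xi N=\Theta_P(\xi)$ on $E_\lambda$. Under the other hypothesis of the theorem, $\partial_\xi N$ commutes with $N$, and $N$ is zero or a single Jordan block on $E_\lambda$. In both cases, $\partial_\xi N$ is a polynomial in $N$ on $E_\lambda$.

Consider the algebra generated by $N$ on $E_\lambda$ as a function with values in a Grassmannian. We have shown that all the above fields $\xi$ annihilate it. So it depends only on the point of $\mathsf M_\lambda$, and holomorphically so if $\lambda\notin\R$ (take $\mu=\bar\lambda$). The same holds for its subspace of traceless, that is, nilpotent elements. Let $N_\lambda$ be a section of this subspace over $\mathsf M_\lambda$, holomorphic if $\lambda\notin\R$, with $N_\lambda(\pp)=N(\pp)$. Near $\pp$, it generates the same algebra as $N$.

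Thus $\mathcal A_L$ is generated by the direct sum $\bigoplus(c_\lambda\Id+N_\lambda)$, whose Nijenhuis torsion is the direct sum of those of the $N_\lambda$. Since (N) and (K) depend only on $\mathcal A_L$, they hold for $L$ if and only if they hold for all $N_\lambda$. Finally, constant generators on the factors give a constant operator generating $\mathcal A_L$. Conversely, the nilpotent parts of such an operator are constant generators on the factors. \qed

\section{Proof of Theorems \ref{thm:chain} and \ref{thm:A}}\label{sec:chain}

\subsection{Construction of a chain of functions}

As in the reduction to Toeplitz form in \cite{BKM}, we alternate the Poincar\'e lemma with corrections of the operator by its powers.

\begin{proof}[Proof of Theorem \ref{thm:chain}]
Let $M$ be any generator and $l<m$. Let $\mathcal G$ be an integrable distribution containing $\operatorname{Image}M+K_{l+1}$. We claim that
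\begin{equation}\label{eq:F}
\mathcal F=M\mathcal G+K_l
\end{equation}
is integrable. Its rank is constant, since $\Ker M\subset\mathcal G$ and $M\mathcal G\cap K_l=MK_{l+1}$. For $\xi,\eta\in\mathcal G$,
\[
[M\xi,M\eta]=\Theta(\xi)\eta-\Theta(\eta)\xi+M\bigl([M\xi,\eta]+[\xi,M\eta]-M[\xi,\eta]\bigr)\in M\mathcal G,
\]
because $\Theta$ is $\mm$-valued. For $\xi\in K_l$ and $\eta\in\mathcal G$, the bracket $[\xi,M\eta]=(\mathcal L_\xi M)\eta+M[\xi,\eta]$ lies in $\mathcal F$ by Lemma \ref{lem:theta}. Together with (K), this proves the claim.

We construct the functions by induction, with the additional requirement that $\dd\phi_j$ vanish on $K_{r-1-j}$. We start with $M=N$. By the claim with $\mathcal G=T$, the distribution $\operatorname{Image}N+K_{r-1}$ is integrable. It is annihilated at $\pp$ by $\epsilon_0$, so it has a first integral $\phi_0$ with $\dd\phi_0(\pp)=\epsilon_0$.

Suppose that $M$ and $\phi_0,\dots,\phi_{j-1}$ have been found, $1\le j<r$. Put $l=r-1-j$ and identify $t$ with $M$. Since $\dd\phi_{j-1}$ vanishes on $K_{l+1}$, we can write $\dd\phi_{j-1}=(M^*)^{l+1}\gamma$ with $\gamma(\pp)=\epsilon_{r-1}$. The form $\alpha=(M^*)^l\gamma$ satisfies $M^*\alpha=\dd\phi_{j-1}$ and $\alpha(\pp)=\epsilon_j$. Hence
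\[
\iota=\dd\phi_0+t\,\dd\phi_1+\dots+t^{j-1}\dd\phi_{j-1}+t^j\alpha
\]
is linear modulo $t^{j+1}$. It vanishes on $K_l$, and $\dd\iota=t^j\dd\alpha$. By \eqref{eq:basic},
\begin{equation}\label{eq:key1}
t^j\,\dd\alpha(M\cdot,M\cdot)\equiv-\Theta\wedge\iota\pmod{t^{j+1}}.
\end{equation}
Next, take the Lie derivative of $\iota\circ M\equiv t\iota$ along $\xi\in K_l$. We have $\mathcal L_\xi\iota=t^j\dd\alpha(\xi,\cdot)$, and $\iota\circ\mathcal L_\xi M\equiv e\iota$ by Lemma \ref{lem:theta}. Therefore
\begin{equation}\label{eq:key2}
t^j\,\dd\alpha(\xi,M\cdot)\equiv-e\,\iota\pmod{t^{j+1}}.
\end{equation}
Wedging \eqref{eq:key1} and \eqref{eq:key2} with $\iota$ gives
\[
\dd\alpha(M\cdot,M\cdot)\wedge\dd\phi_0=0,\qquad\dd\alpha(\xi,M\cdot)\wedge\dd\phi_0=0 .
\]
Also $\dd\alpha$ vanishes on $K_l$, by (K). So $\alpha$ is closed on the leaves of the distribution \eqref{eq:F} with $\mathcal G=\Ker\dd\phi_0$.

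By the Poincar\'e lemma with parameters, there is a function $\phi_j$ with $\dd\phi_j=\alpha$ on $\mathcal F$. Adding a first integral of $\mathcal F$, we arrange $\dd\phi_j(\pp)=\epsilon_j$. Then $\dd\phi_j$ vanishes on $K_l$, and
\[
M^*\dd\phi_j=\dd\phi_{j-1}+g\,\dd\phi_0,\qquad g(\pp)=0 .
\]
If $j=1$, replace $M$ by $M/(1+g)$. If $j\ge2$, replace $M$ by $M-gM^j$. This removes the last term and preserves the earlier relations, since $(M^*)^j\dd\phi_j=\dd\phi_0$ and $(M^*)^j\dd\phi_i=0$ for $i<j$.
\end{proof}

We will need to know when the corrections can be avoided.

\begin{Proposition}\label{prop:refined}
In Theorem \ref{thm:chain}, suppose that $\mathcal N_N=\widehat\theta\wedge\Id$ with $\theta\in\mathcal E_r+T^*\otimes\mm^q$, $q\ge1$. Then one can take $M\equiv N\pmod{\mm^q}$, and $M=N$ if $q\ge r$.
\end{Proposition}

\begin{proof}
Consider a step $j<\min(q,r)$, assuming that no correction has been made so far. Then $\Theta=\widehat\theta\equiv0\pmod{t^{j+1}}$. A form that is linear modulo $t^r$ maps $K_l$ into $\mm^{r-l}=\mm^{j+1}$, so $e=\theta(\xi)\in\mm^{j+1}$. Thus the right hand sides of \eqref{eq:key1} and \eqref{eq:key2} vanish. We can then use $\mathcal G=T$ in \eqref{eq:F}, which gives $g=0$.
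\end{proof}

Taking $\theta=0$ and $q=m$, and applying this to all chains of a dual Jordan basis, we recover the theorem of \cite{LL,Thompson,Boubel}: \emph{a nilpotent Nijenhuis operator satisfying {\rm(K)} is constant in suitable coordinates.}

\subsection{Proof of Theorem \ref{thm:A}}

$(1)\Rightarrow(2)$. Split $L$ by Theorem \ref{thm:split}, and apply Theorem \ref{thm:chain} to each chain of the dual Jordan basis. The resulting functions have the prescribed differentials at $\pp$, so they are coordinates. The block of $L$ tangent to $\mathsf M_\lambda$ is a polynomial in any generator of $\K[N_\lambda]$. Hence $L^*$ acts on each chain $\dd\phi_j$ by a Toeplitz block.

\medskip
$(2)\Rightarrow(1)$. In Toeplitz coordinates, the distributions in (K) are spanned by coordinate vector fields, so (K) holds.

To verify (N) at $\pp$, fix an eigenvalue $\lambda$ and put $t=L(\pp)-\lambda\Id$ on $E_\lambda$. Define the forms $\iota_a$ from a Jordan basis adapted to the Toeplitz blocks, and extend them by zero to the other generalised eigenspaces. In Toeplitz coordinates, $L$ is a polynomial in a constant $\gl$-regular Jordan matrix. By Lemma \ref{lem:poly}, $\mathcal N_L=\Psi\wedge\Id$, where the values of $\Psi$ are block Toeplitz. Writing the $a$-th block of $\Psi$ as a polynomial $\Theta_a$ in $t$, we obtain
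\begin{equation}\label{eq:onechart}
\iota_a\circ\mathcal N_L\equiv\Theta_a\wedge\iota_a,\qquad\text{hence}\qquad(\iota_a\circ\mathcal N_L)\wedge\iota_a\equiv0\pmod{t^{m_a}}.
\end{equation}

For $b<a$, replacing $\iota_a$ by $\iota_a+\iota_b\bmod t^{m_a}$ defines another Jordan basis. By (2), the second relation in \eqref{eq:onechart} holds for this sum too. This means that
\[
(\Theta_a-\Theta_b)\wedge\iota_a\wedge\iota_b\equiv0\pmod{t^{m_a}}.
\]
Take $b=1$. After adding a multiple of $\iota_a$ to $\Theta_a$, we get $\Theta_a\equiv\Theta_1+c_a\iota_1$ for $a\ge2$. Taking $b=2$ then gives $c_a\equiv c_2\pmod{t^{m_a}}$. So the single form $\Theta_1+c_2\iota_1$ (or $\Theta_1$, if $k=1$) can be used in \eqref{eq:onechart} for all $a$. Summing over $\lambda$ and taking the real part, we obtain (N).

\medskip
$(3)\Rightarrow(1)$. Condition (N) follows from \eqref{eq:conn}. Parallel transport acts on $\mathcal A_L\otimes\C$ by algebra isomorphisms, and by continuity it preserves each maximal ideal. So the distributions in (K) are parallel, and hence involutive.

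\medskip
$(1)\Rightarrow(3)$. By Theorem \ref{thm:split}, it suffices to find a symmetric connection preserving $\K[N]$ on each factor, holomorphic if $\K=\C$, and to take the product connection.

By Theorem \ref{thm:chain} with $r=m$, after a change of generator there is a closed form $\iota$, linear modulo $t^m$, with $\iota|_{t=0}\ne0$. Then \eqref{eq:basic} gives $\Theta\wedge\iota=0$. So $\Theta=b\iota$ with $b\in\mm$, that is, $\Theta=\widehat\theta$ for $\theta=b\iota'$.

Define a connection by $\nabla^0_\xi(N^iv_a)=i\,\theta(\xi)N^{i-1}v_a$. As $\theta$ is $\mm$-valued, this formula is also valid for $i=m_a$, and so $\nabla^0N=\theta$. Let $C$ be the torsion of $\nabla^0$. By \eqref{eq:conn}, $(X-Z)(Y-Z)C=0$. Since $K_r$ is parallel and involutive, $C(K_r,K_r)\subset K_r$. Define operators $\Gamma(\xi)$, linear in $\xi$ and commuting with $N$, by
\[
\Gamma(N^iv_a)v_b=
\begin{cases}
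C(N^iv_a,v_b),& b\le a,\\
C(N^iv_a,v_b)-N^iC(v_a,v_b),& b>a.
\end{cases}
\]
This is legitimate because the right hand side lies in $K_{m_b}$. In the first case both arguments lie in $K_{m_b}$. In the second, evaluate $(X^i-Z^i)(Y^{m_b}-Z^{m_b})C=0$ on $(v_a,v_b)$.

The vector $\Gamma(v_b)v_a$ is zero for $b\le a$ and equals $C(v_b,v_a)$ for $b>a$. Hence the skew tensor $C-\Gamma\wedge\Id$ vanishes on all pairs $(N^iv_a,v_b)$. It is annihilated by $(X-Z)(Y-Z)$, so it vanishes on all pairs $(N^iv_a,N^jv_b)$, by induction on $i+j$. Thus $\nabla=\nabla^0-\Gamma$ is symmetric, and $\nabla N=\theta$. \qed

\section{Curvature and proof of Theorem \ref{thm:C}}\label{sec:curv}

In this section, $N$ is a nilpotent strongly Haantjes operator, and $\nabla$ is a symmetric connection preserving $\K[N]$, with curvature tensor $R$. The forms $\nabla N$ and
\[
\Omega=\dd^\nabla\nabla N=[R,N]
\]
are traceless and so take values in $\mm$. By \eqref{eq:conn}, $\mathcal N_N=\widehat{\nabla N}\wedge\Id$. This proves the existence of the form $\theta$ in \eqref{eq:W}.

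\subsection{The curvature is the only obstruction}

By \eqref{eq:basic}, $\Theta\wedge\Id=0$ means that $\Theta\wedge\iota_a\equiv0\pmod{t^{m_a}}$ for all $a$, that is, $\Theta\in t^{m_2}A\,\iota_1$. The freedom in the choice of $\theta$ is therefore
\begin{equation}\label{eq:S}
\mathcal S=\{\sigma\in T^*\otimes\mm:\ \widehat\sigma\wedge\Id=0\}=\mathcal E_m+\mm^{\max(m_2,1)}\iota_1' .
\end{equation}
If $N$ is replaced by a generator $p(N)$, the hat is composed with $\frac{p(N^*)-p(t)}{N^*-t}$, which multiplies $\iota_1$ by $p'(t)$. So $\mathcal S$, as a subbundle of $T^*\otimes\K[N]$, does not depend on the generator. The same is clear for $\mathcal E_r$ and $\mm^j$. Parallel transport sends generators to generators, so all these bundles are parallel.

Note that if $\sigma$ is a section of a parallel subbundle $\mathcal P\subset T^*\otimes\mm$, then $\dd^\nabla\sigma\in\mathcal P\wedge T^*$, because $\nabla$ is symmetric. Hence for any $\theta\equiv\nabla N\pmod{\mathcal S}$,
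\[
\Omega\equiv\dd^\nabla\theta=\dd\theta+\nabla N\wedge\theta'\equiv\dd\theta+\theta\wedge\theta'\pmod{\mathcal S\wedge T^*}.
\]
Thus $\mathcal W_N$ is the class of $\Omega$, and it depends neither on $\theta$ nor on $\nabla$. Since $[R,p(N)]=p'(N)\Omega$, its vanishing does not depend on the generator.

\begin{Proposition}\label{prop:int}
Let $\mathcal P\subset T^*\otimes\mm$ be a parallel bundle of $A$-submodules. A generator $M$ with $\nabla M\in\mathcal P$ exists locally if and only if $\Omega\in\mathcal P\wedge T^*$.
\end{Proposition}

\begin{proof}
Necessity follows from $[R,M]=\dd^\nabla\nabla M$. For the converse, let
\[
\mathcal P_j=\{\beta\in T^*:\ t^j\beta\in\mathcal P+T^*\otimes\mm^{j+1}\},\qquad 1\le j<m .
\]
This bundle is parallel, so its annihilator is integrable. By the Smith normal form, at each point $\mathcal P=\bigoplus\mm^{n_i}\sigma_i$ for some basis $\sigma_i$ of $T^*\otimes A$. Then $\mathcal P_j$ is spanned by the covectors $\sigma_i|_{t=0}$ with $n_i\le j$. Expanding in the basis $\sigma_i\wedge\sigma_l$, we see that for a scalar $2$-form $\omega$,
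\begin{equation}\label{eq:lead}
t^j\omega\in\mathcal P\wedge T^*+\Lambda^2T^*\otimes\mm^{j+1}\quad\Longrightarrow\quad\omega\in\mathcal P_j\wedge T^*.
\end{equation}

We show by induction on $j\le m$ that some generator $M$ satisfies $\nabla M\in\mathcal P+T^*\otimes\mm^j$. For $j=1$ any generator does. Given such an $M$ with $j<m$, write
\[
\nabla M\equiv\beta M^j\pmod{\mathcal P+T^*\otimes\mm^{j+1}}
\]
with a scalar $1$-form $\beta$. Apply $\dd^\nabla$ and compute modulo $\mathcal P\wedge T^*+\Lambda^2T^*\otimes\mm^{j+1}$:
\[
0\equiv[R,M]\equiv M^j\dd\beta-jM^{j-1}\beta\wedge\nabla M\equiv M^j\dd\beta,
\]
where the last step uses $\beta\wedge\beta=0$. By \eqref{eq:lead}, $\beta$ is closed on the leaves of the annihilator of $\mathcal P_j$. So $\beta+\dd g\in\mathcal P_j$ for some function $g$.

Put $\widetilde M=e^gM$ if $j=1$, and $\widetilde M=M+gM^j$ if $j\ge2$. Modulo $\mathcal P+T^*\otimes\mm^{j+1}$, the form $\nabla\widetilde M$ equals $e^g(\beta+\dd g)M$ or $(\beta+\dd g)M^j$ respectively, and is therefore zero. This completes the induction, and $j=m$ gives the proposition.
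\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Flat operators are strongly Haantjes, so by Theorem \ref{thm:split} it suffices to consider $N$ as above. If $N$ is flat, we can take $\theta=0$ for a constant generator, and the curvature vanishes. Conversely, let $\mathcal W_N=0$. Proposition \ref{prop:int} with $\mathcal P=\mathcal S$ gives a generator $M$ with $\nabla M\in\mathcal S$, that is, $\mathcal N_M=0$. As noted after Proposition \ref{prop:refined}, $M$ is constant in suitable coordinates.
\end{proof}

\subsection{Components of the curvature}

From now on, $q=\max(m_3,1)$ and $\ell_a=\max(m_2-m_a,1)$.

\begin{Proposition}\label{prop:bianchi}
If $m_2\le1$, then $\mathcal W_N=0$. If $m_2\ge2$, then
\begin{equation}\label{eq:components}
\Omega\equiv\Bigl(f\iota_2'+\sum_{a\ge2}\gamma_a\iota_a\Bigr)\wedge\iota_1'\pmod{\mathcal S\wedge T^*},\qquad f\in\mm^q,\quad\gamma_a\in\mm^{\ell_a}.
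\end{equation}
\end{Proposition}

\begin{proof}
We may assume $m\ge2$. Let $X_i$ denote substitution of $N$ into the $i$-th argument. Applying $(X_1-Z)(X_2-Z)(X_3-Z)$ to the Bianchi identity $\sum_{\rm cyc}R(\xi,\eta)\zeta=0$, we get $\sum_{\rm cyc}\widehat\Omega(\xi,\eta)\zeta=0$. Hence $\widehat\Omega\wedge\iota_a\equiv0\pmod{t^{m_a}}$. As $\Omega$ is $\mm$-valued, \eqref{eq:basic} turns this into
\[
\widehat{\Omega\wedge\iota_a'}\equiv0\pmod{t^{m_a}}.
\]
Let $\Omega_{\sigma\tau}\in\mm$ be the coefficient of $\sigma\wedge\tau$ in $\Omega$, where $\sigma,\tau$ run through the basis $\iota_b^{(i)}$. Put $w(\iota_b)=m_b$, and $w(\iota_b^{(i)})=0$ for $i\ge1$. By \eqref{eq:diagonal}, for each $a$ with $m_a\ge2$,
\begin{equation}\label{eq:weights}
t^{w(\sigma)+w(\tau)}\Omega_{\sigma\tau}\equiv0\pmod{t^{m_a}}\qquad\text{if }\ \iota_a'\notin\{\sigma,\tau\}.
\end{equation}

We claim that all terms of $\Omega$ not containing $\iota_1'$ lie in $\mathcal E_m\wedge T^*$. If at most one of $\sigma,\tau$ has positive weight, this follows from \eqref{eq:weights} with $a=1$ and from \eqref{eq:E}. The remaining terms are $\Omega(v_b,v_c)\,\iota_b\wedge\iota_c$ with $b<c$. Here $v_b,v_c\in K_{m_b}$, and $R$ preserves $K_{m_b}$, so the Bianchi identity gives $N^{m_b}R(v_b,v_c)=0$. Thus $t^{m_b}\Omega(v_b,v_c)=0$, and the claim follows.

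Hence $\Omega\equiv\sum_\sigma\gamma_\sigma\,\sigma\wedge\iota_1'$ with $\gamma_\sigma\in\mm$. If $m_2\le1$, this lies in $\mathcal S\wedge T^*$ by \eqref{eq:S}. Let $m_2\ge2$. By \eqref{eq:weights} with $a=2$, we have $\gamma_{\iota_b}\in\mm^{\ell_b}$, and $\gamma_\sigma\in\mm^{m_2}$ for all $\sigma\ne\iota_2'$ of weight zero. The latter terms, and the term with $\sigma=\iota_1$, lie in $\mathcal S\wedge T^*$. Finally, if $m_3\ge2$, then \eqref{eq:weights} with $a=3$ gives $\gamma_{\iota_2'}\in\mm^{m_3}$.
\end{proof}

\section{Proof of Theorems \ref{thm:B} and \ref{thm:D}}\label{sec:normal}

\subsection{The normal form}

By Theorem \ref{thm:split} and its proof, Theorem \ref{thm:B} amounts to the following: a nilpotent operator is strongly Haantjes if and only if its algebra locally has a generator of the form $N_F$. For $m_2\le1$, this follows from Proposition \ref{prop:bianchi} and Theorem \ref{thm:C}. For $m_2\ge2$, it is the combination of the next three lemmas.

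For any polynomial $s=s_1(u)t+\dots+s_{m_2-1}(u)t^{m_2-1}$ with $s_1\ne0$, put
\[
M_s=\diag\bigl(s(J_{m_1}),J_{m_2},\dots,J_{m_k}\bigr).
\]

\begin{Lemma}
The algebra of a nilpotent strongly Haantjes operator has, in suitable local coordinates, a generator of the form $M_s$.
\end{Lemma}

\begin{proof}
The bundle $\mathcal P=\mathcal E_{m_2}+T^*\otimes\mm^q$ is parallel and contains $\mathcal S$. By \eqref{eq:components}, $\Omega\in\mathcal P\wedge T^*$. So Proposition \ref{prop:int} gives a generator $M$ with $\nabla M\in\mathcal P$.

Fix a Jordan basis of $M(\pp)$, and apply Proposition \ref{prop:refined} to its second dual chain. We obtain functions $u^2_j$ forming a chain for a generator $\widetilde M\equiv M\pmod{\mm^q}$. We still have $\nabla\widetilde M\in\mathcal P$. For $a\ge3$, we have $\mathcal E_{m_2}\subset\mathcal E_{m_a}$ and $q\ge m_a$, so the same proposition gives chains $u^a_j$ for $\widetilde M$ itself. Theorem \ref{thm:chain} gives the first chain $u^1_j$ for some other generator $N$.

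Write $\widetilde M=s(N)$ and delete the terms of degree $\ge m_2$ from $s$. This does not affect the chains with $a\ge2$. In the coordinates $u^a_j$, we now have $s(N)=M_s$.
\end{proof}

For an arbitrary $s$, the operator $M_s$ satisfies (K). Let $N$ be the generator defined by $s(N)=M_s$, whose first block is $J_{m_1}$, and identify $t$ with $N$. The forms
\[
\iota_1=\sum_jt^j\dd u^1_j,\qquad\iota_a=\sum_js^j\dd u^a_j\quad(a\ge2)
\]
agree modulo $t^{m_a}$ with the forms of Section \ref{sec:prelim} for $v_a=\partial/\partial u^a_0$, so \eqref{eq:E} holds for them too. Put
\[
\mathcal Q=\mm\,\iota_1'+\mm^q\iota_2'+\mathcal E_{m_2}.
\]

\begin{Lemma}\label{lem:Q}
The operator $M_s$ is strongly Haantjes if and only if $\dd s\in\mathcal Q$. More precisely, for $b\in\mm$ the relation $\mathcal N_N=\widehat{b\iota_1'}\wedge\Id$ holds if and only if $\dd s/s'+b\iota_1'\in\mm^q\iota_2'+\mathcal E_{m_2}$.
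\end{Lemma}

\begin{proof}
We have $\dd\iota_1=0$, and $\dd\iota_a=(\dd s/s')\wedge\iota_a'$ for $a\ge2$. By \eqref{eq:basic}, condition (N) for $N$ reads
\[
\Theta\wedge\iota_1=0,\qquad\bigl(\Theta+\widehat{\dd s}/s'\bigr)\wedge\iota_a\equiv0\pmod{t^{m_a}}\quad(a\ge2).
\]
For $\mm$-valued $\Theta$, the first equation means $\Theta=b\iota_1=\widehat{b\iota_1'}$ with $b\in\mm$. Put $\psi=\dd s/s'+b\iota_1'$. The equation for $a=2$ says that $\widehat\psi\equiv c\,\iota_2\pmod{t^{m_2}}$ with $c\in\mm$, and those for $a\ge3$ say that $c\in\mm^q$. By \eqref{eq:basic}, the last congruence is equivalent to $\psi-c\,\iota_2'\in\mathcal E_{m_2}$.
\end{proof}

\begin{Lemma}
Locally, $\dd s\in\mathcal Q$ if and only if $s$ satisfies \eqref{eq:s} for some functions $F_j$ subject to \eqref{eq:adm}.
\end{Lemma}

\begin{proof}
For any $s$ and any $F_j$ subject to \eqref{eq:adm}, let $\Phi$ be the right hand side of \eqref{eq:s}. Let $\Phi_y$ be the same sum with $F_j$ replaced by $\partial F_j/\partial y$. By the chain rule,
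\begin{equation}\label{eq:dPhi}
\dd\Phi=\Phi_{y_1'}\iota_1'+\frac{\Phi_{y_2'}}{s'}\,\iota_2'+\sum_a\Phi_{y_a}\iota_a+G\,\dd s,
\qquad G=\Phi_{y_2'}y_2''(s)+\sum_{a\ge2}\Phi_{y_a}y_a'(s)\in\mm .
\end{equation}
Conditions \eqref{eq:adm} give $\Phi_{y_2'}\in\mm^q$ and $\Phi_{y_a}\in\mm^{\ell_a}$. So $\dd\Phi-G\,\dd s\in\mathcal Q$. If \eqref{eq:s} holds, then $(1-G)\dd s\in\mathcal Q$, and hence $\dd s\in\mathcal Q$.

Conversely, let $\dd s\in\mathcal Q$. Suppose that $F_1,\dots,F_{j-1}$ have been chosen, $1\le j<m_2$, so that the corresponding sum satisfies $s-\Phi\equiv t^jg\pmod{t^{j+1}}$ for some function $g$. By \eqref{eq:dPhi}, $\dd(s-\Phi)\in\mathcal Q$. The forms $\iota_a,\iota_1',\iota_2'$ are part of a basis of $T^*\otimes A$, and at $t=0$ they equal $\dd u^a_0$, $\dd u^1_1$, $s_1\dd u^2_1$. Therefore $\dd g$ is a combination of $\dd u^1_1$, of those $\dd u^a_0$ for which $j\ge\ell_a$, and, if $j\ge q$, of $\dd u^2_1$. So
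\[
g=F_j(u^1_0,u^1_1,u^2_0,u^2_1,u^3_0,\dots,u^k_0)
\]
for a function $F_j$ satisfying \eqref{eq:adm}. Including it in $\Phi$ gives $s\equiv\Phi\pmod{t^{j+1}}$. Induction yields \eqref{eq:s}, with $F_1=s_1\ne0$.
\end{proof}

This proves Theorem \ref{thm:B}. Lemma \ref{lem:Q} and \eqref{eq:dPhi} also show that for the model $N_F=s(N)$, the curvature $\mathcal W_N$ is given by \eqref{eq:W} with
\begin{equation}\label{eq:b}
\theta=-\frac{\Phi_{y_1'}}{s'(1-G)}\,\iota_1' .
\end{equation}

\subsection{Proof of Theorem \ref{thm:D}}

Each example below is a nilpotent operator $N$, taken holomorphic if the eigenvalue in question is non-real. To realise the whole Segre characteristic, take the direct sum of $c\,\Id+N$ and a constant operator.

\medskip
\emph{Part} (ii). By Theorems \ref{thm:split} and \ref{thm:C}, we must find the types for which $\mathcal W_N$ always vanishes. By Proposition \ref{prop:bianchi}, we may assume $m_2\ge2$.

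Every class of the form \eqref{eq:components} occurs. Indeed, the terms of degree $\ge m_2$ in $f$ and $\gamma_a$ do not contribute to it. Given constant polynomials $f\in\mm^q$ and $\gamma_a\in\mm^{\ell_a}$ of degree less than $m_2$, define $F_j$ by
\[
\sum_jt^jF_j=t-y_1'\Bigl(fy_2'+\sum_{a\ge2}\gamma_ay_a\Bigr).
\]
These functions satisfy \eqref{eq:adm}. At $u=0$, we have $s=t$ and $G=0$, and \eqref{eq:b} gives $\theta=0$ and $\dd\theta=(f\iota_2'+\sum\gamma_a\iota_a)\wedge\iota_1'$.

By \eqref{eq:E} and \eqref{eq:S}, the class \eqref{eq:components} is zero exactly when
\[
f\in\mm^{m_2},\qquad\gamma_a\in\mm^{m_2}+\mm^{\max(m_1-m_a,1)}\quad(2\le a\le k).
\]
Since $\ell_a<m_2$, all these classes vanish if and only if
\[
m_3=m_2\quad\text{and}\quad\max(m_2-m_a,1)=\max(m_1-m_a,1)\ \text{ for }2\le a\le k.
\]
The second condition holds if $m_1=m_2$. If $m_1>m_2$, it means that $m_a=m_1-1$ for all $2\le a\le k$. This gives the stated list.

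\medskip
\emph{Part} (i). If each eigenvalue has $k=1$ or $m_1=1$, apply Theorem \ref{thm:split}. On each factor, either $N_\lambda=0$, or $c_\lambda\Id+N_\lambda$ is a $\gl$-regular Haantjes operator by Lemma \ref{lem:poly}. Such an operator is locally a polynomial in a constant operator by \cite{BKM}. So all factors are flat, and hence $L$ is flat.

Now suppose that some eigenvalue has $k\ge2$ and $m=m_1\ge2$. If $m=2$, the kernel of an operator of this type has rank at least $2$ and corank at least $1$. Choose $N$ with a nowhere involutive kernel. It has no Toeplitz coordinates. It is Haantjes, because $N^2=0$ and every monomial of $(X-Z)^2(Y-Z)^2$ contains a square.

If $m\ge3$, take
\[
N=\diag(J_{m_1},\dots,J_{m_k})+u^1_{m-1}\,\partial_{u^1_{m-1}}\otimes\dd u^2_0 .
\]
This operator has the required type: a Jordan frame is generated by $v_2=\partial_{u^2_0}-u^1_{m-1}\partial_{u^1_{m-2}}$ and $v_a=\partial_{u^a_0}$ for $a\ne2$. By \eqref{eq:conn},
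\[
\mathcal N_N=(\dd u^1_{m-2}\wedge\dd u^2_0)\otimes\partial_{u^1_{m-1}}.
\]
Both $Z$ and $XY$ annihilate this tensor, so $\mathcal H_N=0$.

Suppose that Toeplitz coordinates exist near some point. The vector $\partial_{u^1_{m-1}}=N^{m-1}v_1$ is non-zero. Hence some Toeplitz block of size $m$ has a form $\iota$ for which $\beta=\iota|_{t=0}$ satisfies $\beta(v_1)\ne0$. For this block, \eqref{eq:onechart} gives
\[
\dd u^1_{m-2}\wedge\dd u^2_0\wedge\beta=0 .
\]
As $m\ge3$, contracting with $v_1=\partial_{u^1_0}$ yields $\beta(v_1)=0$, a contradiction. \qed

\end{document}
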